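\documentclass[12pt]{article}

\usepackage{times}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,urlcolor=red,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\bs}{\boldsymbol}
\newcommand{\al}{\bs{\alpha}}
\newcommand{\be}{\bs{\beta}}
\newcommand{\ga}{\bs{\gamma}}
\newcommand{\te}{\bs{\theta}}
\newcommand{\he}{\bs{\eta}}
\newcommand{\om}{\bs{\omega}}
\newcommand{\eps}{\bs{\epsilon}}
\newcommand{\bmu}{\bs{\mu}}
\newcommand{\bc}{\bs{c}}
\newcommand{\bb}{\bs{b}}
\newcommand{\bx}{\bs{x}}
\newcommand{\zero}{\bs{0}}
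\newcommand{\uno}{\bs{1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{Levels of the complement of an ideal in a good semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The complement of an ideal $E$ of a good semigroup $S\subseteq\N^d$ has a canonical partition into finitely many levels. For principal ideals, Guerrieri, Maugeri and Micale counted the levels and found which of them contain infinite subspaces. We solve both problems, for every $d$, for all ideals closed under infima, and we give a formula for the level of each element. The number of levels is at least the distance $\dist(S\setminus E)$, with equality if and only if $E$ is good. Closure under infima cannot be omitted. As an application, we extend the duality of the levels of symmetric semigroups to every nested pair of good relative ideals.
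\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 20M12, 20M14, 14H20.

\section*{Introduction}

The value semigroup of a curve singularity with $d$ branches is a submonoid of $\N^d$. Three of its properties were taken in \cite{BDF} as the axioms of a \emph{good semigroup}: closure under infima (G1), an exchange property (G2), and the existence of a conductor (G3). Ideals satisfying the same axioms are called good. For $d\geq2$ the complement of a good ideal $E\subseteq S$ is usually infinite, and its size is measured by the \emph{distance} $\dist(S\setminus E)$. This is a difference of lengths of chains, and for the value set of an ideal of a curve it equals the colength (see \cite{Da}, \cite{BDF}, \cite{KST}). Not every good semigroup comes from a ring, so general statements require combinatorial proofs.

A second measure of $A=S\setminus E$ is the number $N$ of its \emph{levels} $A_1,\dots,A_N$. Levels appeared in \cite{BDF2} for Ap\'ery sets of plane curves with two branches, and were defined for good semigroups of $\N^2$ in \cite{DGM}. For $d=2$, the equality $N=\dist(S\setminus E)$ was proved for all good ideals in \cite{DGM2}, where it underlies the definition of the type (see also \cite[Proposition 3.2]{MZ}). For arbitrary $d$, Guerrieri, Maugeri and Micale \cite{GMM} constructed the partition and treated the principal ideals $E=\om+S$. Their main theorem says that $N$ is the sum of the components of $\om$, and it tells which levels contain a subspace of a given dimension. Later work concerns symmetric and almost symmetric semigroups, direct products and plane curves (see \cite{GMM2}, \cite{DDGMM}). As far as we know, for $d\geq3$ the levels have not been counted for a general good ideal.

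Our aim is to determine the whole partition, for every $d$ and every ideal satisfying (G1). This class contains the good ideals and, unlike them, is closed under intersections and differences. Call a unit step in the $i$-th direction, starting from $\al\in\Z^d$, \emph{marked} if the set $\{\be\geq\al\mid\beta_i=\alpha_i\}$ meets $S$ but not $E$. We prove that the number of levels having an element above $\al$ is the largest number of marked steps on an increasing lattice path starting from $\al$. This gives the number of levels, the level of each element, and the levels containing subspaces in each direction (see Theorem \ref{main}). In particular, if distances are computed with chains of maximal length, then
\[N\geq \dist(S\setminus E),\qquad\text{with equality if and only if $E$ is good.}\]
Thus the equality known for $d=2$ holds in every dimension, and it characterizes good ideals among those satisfying (G1). Even for Ap\'ery sets we get more than a count: the level of $\al$ is $1+\dist_S(\al-\om,\al)$. Without (G1) the theorem is false, and the levels need not even respect the order of $\N^d$.

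The proofs do not use the semigroup operation, so $S$ may be replaced by any good relative ideal. They are independent of the results of \cite{GMM}. The computation of the distance of a good ideal by unit steps is known (see \cite{To} and \cite[Section 2.1]{De}). What we add is its relation with the levels, and the use of paths of minimal weight when (G2) fails.

In Section 1, we attach weights to lattice paths and express (G2) in terms of them. In Section 2, we recall the partition and prove the description by marked steps (Theorem \ref{paths}). Section 3 deals with subspaces. In Section 4, we prove Theorem \ref{main} and discuss its hypotheses. Finally, in Section 5, we prove the duality theorem and find all the ways in which subspaces of the various dimensions can be distributed among the levels in the local case.

\section{Closed sets and lattice paths}

Fix $d\geq1$ and put $I=\{1,\dots,d\}$. We order $\Z^d$ componentwise, and write $\al\wedge\be$ and $\al\vee\be$ for the infimum and the supremum. If $\alpha_i<\beta_i$ for all $i$, we write $\al\ll\be$ and say that $\be$ \emph{dominates} $\al$. The unit vectors are $\eps^1,\dots,\eps^d$ and their sum is $\uno$. We set $|\al|=\sum_i\alpha_i$ and $\supp(\al)=\{i\mid\alpha_i\neq0\}$.

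Consider the following conditions on a set $E\subseteq\Z^d$.
\begin{itemize}
\item[(G0)] $E\subseteq\bmu+\N^d$ for some $\bmu\in\Z^d$.
\item[(G1)] If $\al,\be\in E$, then $\al\wedge\be\in E$.
\item[(G2)] If $\al,\be\in E$ are distinct and $\alpha_i=\beta_i$, there is $\he\in E$ such that $\he\geq(\al\wedge\be)+\eps^i$ and $\eta_j=\min(\alpha_j,\beta_j)$ whenever $\alpha_j\neq\beta_j$.
\item[(G3)] $\bc+\N^d\subseteq E$ for some $\bc\in\Z^d$.
\end{itemize}
We call $E$ \emph{closed} if it satisfies (G0), (G1) and (G3), and \emph{good} if it also satisfies (G2). The least $\bc$ as in (G3) is the \emph{conductor} $\bc_E$ of the closed set $E$.

A \emph{good semigroup} is a good submonoid $S$ of $\N^d$. It is \emph{local} if all its nonzero elements dominate $\zero$. A \emph{relative ideal} of $S$ is a non-empty set $E\subseteq\Z^d$ with $E+S\subseteq E$ and $\al+E\subseteq S$ for some $\al\in S$, and it is an \emph{ideal} if $E\subseteq S$. Relative ideals satisfy (G0) and (G3), so for them being closed just means (G1). If $E$ and $E'$ are closed relative ideals, so are $E\cap E'$ and $E-E'=\{\al\mid\al+E'\subseteq E\}$.

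Let $E$ be closed and $\al\in\Z^d$. By (G1) and (G3), the set $\{\be\in E\mid\be\geq\al\}$ has a least element, denoted by $[\al]_E$. For $i\in I$ set
\[
\chi^E_i(\al)=\begin{cases}1&\text{if there is $\be\in E$ with $\be\geq\al$ and $\beta_i=\alpha_i$,}\\0&\text{otherwise.}\end{cases}
\]
Thus $\chi^E_i(\al)=1$ exactly when $\al$ and $[\al]_E$ have the same $i$-th component. We omit the superscript when only one set is involved.

\begin{oss}\label{basic}
The following facts are immediate.
\begin{enumerate}
\item $\al\in E$ if and only if $\chi_i(\al)=1$ for all $i$.
\item If $\al\leq\be$ and $\alpha_i=\beta_i$, then $\chi_i(\al)\geq\chi_i(\be)$.
\item With $\bmu$ and $\bc$ as in (G0) and (G3), $\chi_i(\al)=0$ if $\alpha_i<\mu_i$, and $\chi_i(\al)=1$ if $\alpha_i\geq c_i$.
\item If $E\subseteq T$ are closed, then $\chi_i^E\leq\chi_i^T$.
\end{enumerate}
\end{oss}

\begin{defi}
A \emph{step} is a pair $\al\to\al+\eps^i$, and its \emph{$E$-weight} is $\chi^E_i(\al)$. A \emph{path} is a finite, possibly empty, sequence of consecutive steps, and its $E$-weight is the sum of the weights of its steps. For $\al\leq\be$, we denote by $\dist_E(\al,\be)$ the largest and by $m_E(\al,\be)$ the smallest $E$-weight of a path from $\al$ to $\be$.
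\end{defi}

A step has weight $1$ precisely when $[\al]_E\neq[\al+\eps^i]_E$. Hence the weight of a path is the length of the chain of $E$ obtained by applying $[\,\cdot\,]_E$ to its points. Conversely, every finite chain lies on a path. So, for $\be\in E$, the number $\dist_E(\al,\be)$ is the maximal length of a chain of $E$ from $[\al]_E$ to $\be$. For good ideals this is the usual distance.

The implication $1\Rightarrow2$ below is \cite[Lemma 2.2]{De} in the case of good semigroups. We also need the converse.

\begin{prop}\label{square}
For a closed set $E$, the following conditions are equivalent:
\begin{enumerate}
\item $E$ is good.
\item For all $\al\in\Z^d$ and $i\neq j$,
\begin{equation}\label{eqsquare}
\chi_i(\al)+\chi_j(\al+\eps^i)=\chi_j(\al)+\chi_i(\al+\eps^j).
\end{equation}
\item The $E$-weight of a path depends only on its endpoints.
\end{enumerate}
\end{prop}

\begin{proof}
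$1\Rightarrow2$) The numbers $\chi_i(\al)-\chi_i(\al+\eps^j)$ and $\chi_j(\al)-\chi_j(\al+\eps^i)$ belong to $\{0,1\}$. By symmetry, it suffices to show that if the first is $1$, so is the second. In this case $\be=[\al]_E$ has $\beta_i=\alpha_i$, and also $\beta_j=\alpha_j$, because $\chi_i(\al+\eps^j)=0$. Hence $\chi_j(\al)=1$. Suppose there is $\te\in E$ with $\te\geq\al+\eps^i$ and $\theta_j=\alpha_j$. Then (G2), applied to $\be$, $\te$ and the index $j$, gives $\he\in E$ with $\he\geq\al+\eps^j$ and $\eta_i=\alpha_i$, a contradiction. So $\chi_j(\al+\eps^i)=0$.

$2\Rightarrow1$) Let $\al,\be,i$ be as in (G2). Put $\te=\al\wedge\be\in E$ and $\he=[\te+\eps^i]_E$. Take $j$ with $\alpha_j\neq\beta_j$, say $\alpha_j<\beta_j$. We have $\chi_i(\te)=\chi_j(\te)=1$, and $\be$ shows that $\chi_i(\te+\eps^j)=1$. By \eqref{eqsquare}, $\chi_j(\te+\eps^i)=1$, that is, $\eta_j=\theta_j$.

$2\Leftrightarrow3$) Equality \eqref{eqsquare} says that exchanging the directions of two consecutive steps preserves the weight. Any two paths with the same endpoints are related by such exchanges.
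\end{proof}

The next lemma is a variant of \cite[Proposition 1.7]{GMM}.

\begin{lem}\label{covers}
Let $T$ be good and $\al\in T$. Put $\te^i=[\al+\eps^i]_T$ and $P_i=\supp(\te^i-\al)$. The distinct sets among $P_1,\dots,P_d$ form a partition of $I$. For every $\be\in T$ with $\be\geq\al$, the set $\supp(\be-\al)$ is a union of blocks of this partition.
\end{lem}

\begin{proof}
Clearly $i\in P_i$. For $j\neq i$, we have $j\in P_i$ if and only if $\chi_j^T(\al+\eps^i)=0$. Since $\al\in T$, \eqref{eqsquare} shows that this is equivalent to $i\in P_j$. When it happens, $\te^j\leq\te^i\leq\te^j$, and so $P_i=P_j$. This proves the first assertion. For the second, $\beta_i>\alpha_i$ implies $\be\geq\te^i$.
\end{proof}

A good set is determined by its elements below the conductor. For a closed set a larger box may be needed. We say that $\bc\in E$ is \emph{stable} for $E$ if, for all $\al\in\Z^d$,
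\[\al\in E\iff\al\wedge\bc\in E.\]
In this case $\bc+\N^d\subseteq E$, and every $\bc'\geq\bc$ is stable too.

\begin{lem}\label{stable}
Let $E$ be closed.
\begin{enumerate}
\item There is a stable vector for $E$.
\item If $E$ is good, every $\bc\geq\bc_E$ is stable.
\item If $\bc$ is stable, then $\chi_i(\al)=\chi_i(\al\wedge\bc)$ for all $\al$ and $i$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\bb+\N^d\subseteq E\subseteq\bmu+\N^d$. For each of the finitely many $\he$ with $\bmu\leq\he\leq\bb$, the set $Z_{\he}=\{\al\notin E\mid\al\wedge\bb=\he\}$ has finitely many minimal elements, by Dickson's lemma. Choose $\bc\geq\bb$ above all of them. If $\al\in E$, then $\al\wedge\bc\in E$ by (G1). Suppose that $\al\wedge\bc\in E$ but $\al\notin E$. Then $\al\geq\bmu$, so $\al\in Z_{\he}$ for $\he=\al\wedge\bb$. Take a minimal element $\te\leq\al$ of $Z_{\he}$. Since $\he\leq\te\leq\al\wedge\bc$, we get
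\[(\al\wedge\bc)\wedge(\te\vee\bb)=\te\vee\he=\te.\]
By (G1), $\te\in E$, a contradiction.

2. If $\alpha_j\geq c_j$, then $\chi_i(\al+\eps^j)=\chi_i(\al)$ for all $i$. Indeed, for $i=j$ both sides are $1$, and for $i\neq j$ we use \eqref{eqsquare} with $\chi_j(\al)=\chi_j(\al+\eps^i)=1$. It follows that $\chi_i(\al)=\chi_i(\al\wedge\bc)$ for all $\al$ and $i$, and Remark \ref{basic}.1 applies.

3. If $\alpha_i\geq c_i$, both sides are $1$. Let $\alpha_i<c_i$. Remark \ref{basic}.2 gives $\chi_i(\al)\leq\chi_i(\al\wedge\bc)$. Conversely, let $\be\in E$ with $\be\geq\al\wedge\bc$ and $\beta_i=\alpha_i$. Then $(\be\vee\al)\wedge\bc=\be\wedge\bc\in E$. Hence $\be\vee\al\in E$ and $\chi_i(\al)=1$.
\end{proof}

\begin{defi}\label{defnu}
Let $E\subseteq T$, with $E$ closed and $T$ good. Choose a lower bound $\bmu$ for $T$ and a vector $\bc$ stable for both sets. We put
\[\dist(T\setminus E)=\dist_T(\bmu,\bc)-\dist_E(\bmu,\bc),\qquad
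\nu(T\setminus E)=\dist_T(\bmu,\bc)-m_E(\bmu,\bc).\]
\end{defi}

For good relative ideals, $\dist(T\setminus E)$ is the distance of \cite{Da}, \cite{BDF}, \cite{KST}.

\begin{prop}\label{nud}
These two numbers do not depend on $\bmu$ and $\bc$. Moreover $\nu(T\setminus E)\geq\dist(T\setminus E)$, with equality if and only if $E$ is good.
\end{prop}

\begin{proof}
It is enough to compare $\bmu,\bc$ with $\bmu'\leq\bmu$ and $\bc'\geq\bc$. The map $\al\mapsto(\al\vee\bmu)\wedge\bc$ sends the paths from $\bmu'$ to $\bc'$ onto the paths from $\bmu$ to $\bc$. A step $\al\to\al+\eps^i$ collapses to a point when $\alpha_i<\mu_i$ or $\alpha_i\geq c_i$, and its weight is then $0$ or $1$, respectively. The other steps keep their weights, by Lemma \ref{stable}.3 and because $\bmu$ is a lower bound. So the $E$-weight and the $T$-weight of every path both decrease by $|\bc'-\bc|$. This proves the independence.

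The inequality is clear. Equality means that, for all admissible $\bmu$ and $\bc$, the paths from $\bmu$ to $\bc$ have the same $E$-weight. Any two paths with the same endpoints can be extended to paths of this kind by common initial and final parts. We conclude by Proposition \ref{square}.
\end{proof}

\section{Partition of the complement of a closed set}

In this section and the next, $T$ is a good set, $E\subseteq T$ is closed, and $A=T\setminus E$. We fix $\bmu$ and $\bc$ as in Definition \ref{defnu}. The main case is that of a good semigroup $T=S$ and an ideal $E$ satisfying (G1).

We restate \cite[Definitions 1.2 and 2.1]{GMM} in terms of supports.

\begin{defi}\label{deflevels}
An element $\al$ is a \emph{complete infimum} of $\be^{(1)},\dots,\be^{(r)}>\al$, where $r\geq2$, if the sets $\supp(\be^{(l)}-\al)$ are pairwise disjoint and cover $I$.

Put $R_0=A$. For $k\geq1$, let $B^{(k)}$ consist of the elements of $R_{k-1}$ dominated by no element of $R_{k-1}$. Let $D^{(k)}$ consist of the elements of $B^{(k)}$ that are not complete infima of elements of $B^{(k)}$, and put $R_k=R_{k-1}\setminus D^{(k)}$. If $N$ is the least integer with $R_N=\emptyset$, the \emph{levels} of $A$ are the sets $A_i=D^{(N+1-i)}$, for $1\leq i\leq N$.
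\end{defi}

We check below that $N$ exists. If $\al\in B^{(k)}$, then every element of $R_{k-1}$ above $\al$ is in $B^{(k)}$ as well. Hence, for $\al\in R_{k-1}$:
\begin{itemize}
\item[$(\ast)$] $\al\in R_k$ if and only if there are $\be^{(1)},\dots,\be^{(r)}>\al$ in $R_{k-1}$, with $r\geq1$, such that the sets $\supp(\be^{(l)}-\al)$ are pairwise disjoint and cover $I$.
\end{itemize}
The case $r=1$ corresponds to domination. The next lemma shows that disjointness can be dropped.

\begin{lem}\label{key}
Let $k\geq1$ and $\al\in A$. Then $\al\in R_k$ if and only if, for every $i\in I$, there is $\be\in R_{k-1}$ with $\be\geq\al+\eps^i$. In particular $R_k$ is a lower set of $A$: it contains every element of $A$ lying below one of its elements.
\end{lem}

\begin{proof}
The second assertion follows from the first. We use induction on $k$, so we may assume that $R_{k-1}$ is a lower set of $A$; this is trivial for $k=1$. The condition is necessary by $(\ast)$.

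Assume that it holds. Then $\al\in R_{k-1}$, because $R_{k-1}$ is a lower set. Since $\al\notin E$, there is $i$ with $\chi_i^E(\al)=0$. Choose $\be\in R_{k-1}$ with $\be\geq\al+\eps^i$. In the notation of Lemma \ref{covers}, the complement of $\supp(\be-\al)$ is a disjoint union of blocks $P_{j_1},\dots,P_{j_s}$, with $s\geq0$.

Let $j$ be one of $j_1,\dots,j_s$. As $i\notin P_j$, the $i$-th component of $\te^j$ is $\alpha_i$. By the choice of $i$ we have $\te^j\notin E$, so $\te^j\in A$. By hypothesis some element of $R_{k-1}\subseteq T$ lies above $\al+\eps^j$, hence above $\te^j$. Therefore $\te^j\in R_{k-1}$. Now $\be,\te^{j_1},\dots,\te^{j_s}$ satisfy $(\ast)$.
\end{proof}

Every $\al\in A$ has $\alpha_i<c_i$ for some $i$. Applying the lemma with this $i$, we see by induction that $\sum_j\max(c_j-\alpha_j,0)>k$ for all $\al\in R_k$. Thus $R_k=\emptyset$ for $k\geq|\bc-\bmu|$, and $N$ exists. No level is empty, since $R_k=R_{k-1}$ would make the sequence constant from there on.

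For $\al\in\Z^d$ we define
\[g(\al)=\min\{k\geq0\mid R_k\cap(\al+\N^d)=\emptyset\}.\]
This function is non-increasing, and $g(\bmu)=N$, $g(\bc)=0$, $g([\al]_T)=g(\al)$.

\begin{lem}\label{propg}
The function $g$ has the following properties.
\begin{enumerate}
\item If $\al\in A_i$, then $g(\al)=N+1-i$.
\item $0\leq g(\al)-g(\al+\eps^j)\leq\chi_j^T(\al)$ for all $\al\in\Z^d$ and $j\in I$.
\item If $\al\in\Z^d\setminus E$, then $g(\al)-g(\al+\eps^j)=\chi_j^T(\al)$ for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Put $k=N+1-i$. Then $\al\in R_{k-1}\setminus R_k$, and $R_k$ is a lower set of $A$.

2. If $\chi_j^T(\al)=0$, the same elements of $T$ lie above $\al$ and above $\al+\eps^j$, so the difference is $0$. It remains to see that it never exceeds $1$. Let $g(\al)=k+1\geq2$ and take $\be\in R_k$ above $\al$. By Lemma \ref{key}, some element of $R_{k-1}$ lies above $\be+\eps^j$. Hence $g(\al+\eps^j)\geq k$.

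3. If $\al\notin T$, choose $j$ with $\chi_j^T(\al)=0$. If $\al\in A$, put $k=g(\al)\geq1$. Then $\al\notin R_k$, and Lemma \ref{key} gives $j$ with $g(\al+\eps^j)\leq k-1$. In both cases we conclude by item 2.
\end{proof}

We say that a step is \emph{marked} if its $T$-weight is $1$ and its $E$-weight is $0$. By Remark \ref{basic}.4, the number of marked steps of a path is its $T$-weight minus its $E$-weight.

\begin{teo}\label{paths}
For every $\al\in\Z^d$, the largest number of marked steps on a path starting from $\al$ is $g(\al)$.
\end{teo}

\begin{proof}
We first show that $g$ drops along every marked step $\al\to\al+\eps^i$. For $\be\geq\al$ set
\[h(\be)=\dist_T(\al,\be)+g(\be).\]
Since $T$ is good, Proposition \ref{square} gives
\[h(\be+\eps^j)-h(\be)=\chi^T_j(\be)-\bigl(g(\be)-g(\be+\eps^j)\bigr).\]
By Lemma \ref{propg}, $h$ is non-decreasing, and from each $\be\notin E$ there is a step along which $h$ is constant. Start from $\al$ and follow such steps as long as the current point is not in $E$. The process stops: otherwise $\dist_T(\al,\be)$ would be unbounded along it, by Remark \ref{basic}.3, while $\dist_T(\al,\be)\leq h(\be)=h(\al)$.

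We thus reach $\he\in E$ with $\he\geq\al$ and $h(\he)=h(\al)$. Since $\chi_i^E(\al)=0$, we have $\al\leq\al+\eps^i\leq\he$. Therefore $h(\al+\eps^i)=h(\al)$, that is, $g(\al+\eps^i)=g(\al)-1$. As $g$ is non-increasing and nonnegative, a path starting from any point $\al$ has at most $g(\al)$ marked steps.

Conversely, we prove by induction on $k$ that, if $g(\al)\geq k$, some path from $\al$ has at least $k$ marked steps. The case $k=0$ is trivial. For $k\geq1$, take $\be\in R_{k-1}$ above $\al$ and $i$ with $\chi_i^E(\be)=0$. The step $\be\to\be+\eps^i$ is marked, because $\be\in T$. Moreover $g(\be+\eps^i)\geq g(\be)-1\geq k-1$. We go from $\al$ to $\be$, take this step, and continue with the path given by the inductive hypothesis.
\end{proof}

\begin{cor}\label{formula}
For every $\al\in\Z^d$,
\begin{equation}\label{eqg}
g(\al)=\dist_T(\al\wedge\bc,\bc)-m_E(\al\wedge\bc,\bc).
\end{equation}
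If $E$ is good, then for all $\al\leq\be$,
\begin{equation}\label{eqgood}
g(\al)-g(\be)=\dist_T(\al,\be)-\dist_E(\al,\be).
\end{equation}
\end{cor}

\begin{proof}
The right side of \eqref{eqg} is the largest number of marked steps on a path from $\al\wedge\bc$ to $\bc$. The map $\be\mapsto\be\wedge\bc$ collapses only unmarked steps and, by Lemma \ref{stable}.3, preserves both weights of the others. So it preserves the number of marked steps. The image of a path starting from $\al$ can be extended to a path from $\al\wedge\bc$ to $\bc$. Conversely, every path from $\al\wedge\bc$ to $\bc$ is the image of its translate by $\al-(\al\wedge\bc)$, which starts from $\al$. Hence \eqref{eqg} follows from Theorem \ref{paths}.

If $E$ is good, the number of marked steps of a path depends only on its endpoints. No step starting in $\bc+\N^d$ is marked, so all paths from $\al$ that end in $\bc+\N^d$ have the same number of marked steps. Every path from $\al$ extends to one of these, so this number is $g(\al)$. Choosing such a path through $\be$, we obtain \eqref{eqgood}.
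\end{proof}

\section{Infinite subspaces and projections}

For $U\subseteq I$, put $\wh U=I\setminus U$ and let $\al_U\in\Z^U$ be the projection of $\al$, so that $\al=(\al_U,\al_{\wh U})$.

\begin{defi}
Let $U\subseteq I$ be non-empty. A \emph{$U$-subspace} is a set of the form
\[\{\be\in\Z^d\mid \be_U=\bx,\ \be_{\wh U}\geq\bc_{\wh U}\},\qquad \bx\in\Z^U.\]
Its \emph{dimension} is $d-|U|$. We set
\[E(U)=\{\bx\in\Z^U\mid(\bx,\bc_{\wh U})\in E\},\qquad E_U=\{\al_U\mid\al\in E\},\]
and we define $T(U)$ and $T_U$ in the same way.
\end{defi}

All points of a subspace have the same infimum with $\bc$. So $E(U)$ indexes the $U$-subspaces contained in $E$, and it does not change when $\bc$ is increased. For the same reason, by \eqref{eqg} and Lemma \ref{propg}.1, a subspace that meets a level is contained in it. When $E$ is good we may take $\bc=\bc_E$. We then get the subspaces of \cite[Definition 3.1]{GMM}, with their least point included.

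\begin{lem}\label{sections}
The sets $E(U)$ and $E_U$ are closed, and $\bc_U$ is stable for $E(U)$. For $i\in U$ and $\bx\in\Z^U$,
\[\chi_i^{E(U)}(\bx)=\chi_i^E(\bx,\bc_{\wh U}),\qquad\chi_i^{E_U}(\bx)=\chi_i^E(\bx,\bmu_{\wh U}).\]
If $E$ is good, so are $E(U)$ and $E_U$. The same assertions hold for $T$.
\end{lem}

\begin{proof}
The first sentence is immediate. If $\be\in E$ and $\be_{\wh U}\geq\bc_{\wh U}$, then $\be_U\in E(U)$ by stability, and this gives the first equality. The second holds because every $\be\in E$ satisfies $\be_{\wh U}\geq\bmu_{\wh U}$. Hence \eqref{eqsquare} passes from $E$ to $E(U)$ and $E_U$, and Proposition \ref{square} applies.
\end{proof}

\begin{prop}\label{above}
Let $1\leq i\leq N$.
\begin{enumerate}
\item The level $A_i$ has an element above $\al\in\Z^d$ if and only if $i\geq N-g(\al)+1$.
\item The level $A_i$ contains a $U$-subspace if and only if $i\geq N-g(\bmu_U,\bc_{\wh U})+1$.
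\end{enumerate}
\end{prop}

\begin{proof}
1. Put $k=N+1-i$. If $\be\in A_i$ and $\be\geq\al$, then $k=g(\be)\leq g(\al)$. Conversely, let $k\leq g(\al)$. Along a path from $\al$ to $\al\vee\bc$, the function $g$ decreases to $0$, by at most $1$ at each step. So $g(\be)=k$ for some $\be\geq\al$. By the definition of $g$, an element of $R_{k-1}\setminus R_k=A_i$ lies above $\be$.

2. The points of $T$ that lie in some $U$-subspace are those above $(\bmu_U,\bc_{\wh U})$. A subspace meeting $A_i$ is contained in $A_i$, so item 1 gives the result.
\end{proof}

\section{The number of levels}

Let $\om=(w_1,\dots,w_d)$ be a nonzero element of a good semigroup $S$, and let $s_k$ be the sum of its $k$ largest components. By \cite[Theorem 4.4]{GMM}, the Ap\'ery set $S\setminus(\om+S)$ has $N=s_d$ levels, and $A_i$ contains a subspace of dimension $d-k$ exactly when $i\geq N-s_k+1$. We can now prove the general statement.

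\begin{teo}\label{main}
Let $T\subseteq\Z^d$ be a good set and $E\subsetneq T$ a closed set. For instance, $T$ may be a good semigroup and $E$ any proper ideal satisfying {\rm(G1)}. Let $A=T\setminus E=\bigcup_{i=1}^NA_i$ be the partition in levels, and let $\bmu,\bc$ be as in Definition \ref{defnu}. For $\emptyset\neq U\subseteq I$ and $1\leq k\leq d$, set
\[s_U=\nu\bigl(T(U)\setminus E(U)\bigr),\qquad s_k=\max_{|U|=k}s_U.\]
\begin{enumerate}
\item $N=\nu(T\setminus E)$, and
\[A_i=\{\al\in A\mid \dist_T(\al\wedge\bc,\bc)-m_E(\al\wedge\bc,\bc)=N+1-i\}.\]
\item $A_i$ contains a $U$-subspace if and only if $i\geq N-s_U+1$. Hence it contains a subspace of dimension $d-k$ if and only if $i\geq N-s_k+1$.
\item $N\geq\dist(T\setminus E)$, and equality holds if and only if $E$ is good.
\item If $E$ is good, then
\[A_i=\{\al\in A\mid\dist_T(\bmu,\al)-\dist_E(\bmu,\al)=i-1\},\]
and for $U\neq I$ we have $s_U=\dist\bigl(T(U)\setminus E(U)\bigr)=N-\dist(T_{\wh U}\setminus E_{\wh U})$.
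\end{enumerate}
\end{teo}

\begin{proof}
1. Since $N=g(\bmu)$, both assertions follow from \eqref{eqg} and Lemma \ref{propg}.1.

2. The paths from $(\bmu_U,\bc_{\wh U})$ to $\bc$ correspond to the paths from $\bmu_U$ to $\bc_U$ in $\Z^U$. By Lemma \ref{sections}, the weights with respect to $T$ and $E$ become the weights with respect to $T(U)$ and $E(U)$. So \eqref{eqg} gives
\begin{equation}\label{eqs}
s_U=g(\bmu_U,\bc_{\wh U}),
\end{equation}
and we apply Proposition \ref{above}.2.

3. This follows from item 1 and Proposition \ref{nud}.

4. By \eqref{eqgood}, for every $\al\geq\bmu$ we have
\begin{equation}\label{eqlevel}
N-g(\al)=\dist_T(\bmu,\al)-\dist_E(\bmu,\al).
\end{equation}
With Lemma \ref{propg}.1, this describes $A_i$. The first expression for $s_U$ holds because $E(U)$ is good. For the second, take $\al=(\bmu_U,\bc_{\wh U})$ in \eqref{eqlevel}. The left side is $N-s_U$. By Lemma \ref{sections}, applied to $\wh U$, the right side is
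\[\dist_{T_{\wh U}}(\bmu_{\wh U},\bc_{\wh U})-\dist_{E_{\wh U}}(\bmu_{\wh U},\bc_{\wh U}).\]
This equals $\dist(T_{\wh U}\setminus E_{\wh U})$, since $\bc_{\wh U}$ is stable for both projections by Lemma \ref{stable}.2.
\end{proof}

The case $T=S$ of the next corollary recovers \cite[Theorem 4.4]{GMM}, and adds to it the level of each element.

\begin{cor}\label{apery}
Let $T$ be a good relative ideal of $S$, let $\om=(w_1,\dots,w_d)\in S$ be nonzero, and put $A=T\setminus(\om+T)$. Then $N=\sum_{j\in I}w_j$, $s_U=\sum_{j\in U}w_j$, and
\[A_i=\{\al\in A\mid\dist_T(\al-\om,\al)=i-1\}.\]
\end{cor}

\begin{proof}
Take $E=\om+T$ and $\bc=\bc_T+\om$, and let $\al\geq\bmu$. By translation, $\dist_E(\bmu,\al)=\dist_T(\bmu-\om,\al-\om)$. Also $\dist_T(\bmu,\al)=\dist_T(\bmu-\om,\al)$, since paths from $\bmu-\om$ to $\bmu$ have weight $0$. So \eqref{eqlevel} becomes $N-g(\al)=\dist_T(\al-\om,\al)$, which describes the levels.

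Now let $\al=(\bmu_U,\bc_{\wh U})$. On a path from $\al-\om$ to $\al$, the steps with direction in $U$ have $T$-weight $0$ and the others have $T$-weight $1$. Hence $N-g(\al)=\sum_{j\notin U}w_j$. For $U=\emptyset$ this gives $N$, and for $U\neq\emptyset$ it gives $s_U$ by \eqref{eqs}.
\end{proof}

\begin{oss}
For value sets, the formula has an algebraic meaning. Consider an algebroid curve over an algebraically closed field $K$, with normalization $\prod_iK[[t_i]]$. Let $J'\subsetneq J$ be fractional ideals containing non-zerodivisors. Their value sets $E=v(J')$ and $T=v(J)$ are good (see \cite{BDF}, \cite{KST}). Put $J(\al)=\{x\in J\mid v(x)\geq\al\}$. The coefficient of $t_i^{\alpha_i}$ embeds $J(\al)/J(\al+\eps^i)$ in $K$, and this quotient has dimension $\chi_i^T(\al)$. Hence $\dist_T(\bmu,\al)=\dim_KJ/J(\al)$, and similarly for $J'$. By \eqref{eqlevel}, there are $\dim_KJ/J'$ levels, and the level of $\al\in A$ is
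\[1+\dim_K\frac{J}{J'+J(\al)}.\]
\end{oss}

We end the section with two examples on the hypotheses.

\begin{ex}
Let $S=\{\zero\}\cup((2,2)+\N^2)$ and $E=\{(2,2),(3,2)\}\cup((4,4)+\N^2)$. The ideal $E$ is closed but not good, and $\bc=(4,4)$ is stable. We have $\dist_S(\zero,\bc)=5$ and $\dist_E(\zero,\bc)=2$, while a path through $(2,3)$ gives $m_E(\zero,\bc)=1$. So $\dist(S\setminus E)=3$ and $N=4$. Writing $\infty$ for a component that takes all values $\geq4$, the levels are
\[A_1=\{\zero\},\qquad A_2=\{(2,3)\},\]
\[A_3=\{(3,3)\}\cup(2,\infty)\cup(\infty,2),\qquad A_4=(3,\infty)\cup(\infty,3).\]
\end{ex}

\begin{ex}
Property (G1) cannot be omitted. Let $S=\{\zero\}\cup((3,3,3)+\N^3)$ and $A=\{\zero,\al,\be,\te,\he\}$, where
\[\al=(3,3,3),\quad\be=(3,4,3),\quad\te=(4,4,3),\quad\he=(3,5,4).\]
Then $E=S\setminus A$ is an ideal. The element $\be$ is a complete infimum of $\te$ and $\he$. The supports of $\be-\al$, $\te-\al$, $\he-\al$ are $\{2\}$, $\{1,2\}$, $\{2,3\}$, so $\al$ is neither dominated nor a complete infimum in $A$. Definition \ref{deflevels} gives
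\[A_1=\{\zero\},\qquad A_2=\{\be\},\qquad A_3=\{\al,\te,\he\}.\]
There are three levels, although no path has more than one marked step. Moreover $\al<\be$, but $\al$ lies in a higher level than $\be$.
\end{ex}

\section{Duality and distribution of subspaces}

Both applications in this section construct a good set from its weights.

\begin{lem}\label{recognition}
Let $\psi_1,\dots,\psi_d:\Z^d\to\{0,1\}$ be functions satisfying \eqref{eqsquare} and, for some vectors $\bmu$ and $\bc$, items 2 and 3 of Remark \ref{basic}. Then the set $G=\{\al\mid\psi_i(\al)=1\text{ for all }i\}$ is good, and $\chi^G_i=\psi_i$ for all $i$.
\end{lem}

\begin{proof}
Item 3 gives (G0) and (G3). Item 2 gives (G1) and $\chi_i^G\leq\psi_i$. Suppose $\psi_i(\al)=1$. If $\al\notin G$, choose $j$ with $\psi_j(\al)=0$. Then $j\neq i$ and $\alpha_j<c_j$, and \eqref{eqsquare} forces $\psi_i(\al+\eps^j)=1$. Replace $\al$ by $\al+\eps^j$ and repeat. Only components smaller than those of $\bc$ are increased, so we reach an element of $G$ without changing the $i$-th component. Hence $\chi^G_i=\psi_i$, and $G$ is good by Proposition \ref{square}.
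\end{proof}

As usual, let $\Delta_j^E(\al)$ be the set of $\be\in E$ with $\beta_j=\alpha_j$ and $\beta_l>\alpha_l$ for $l\neq j$, and let $\Delta^E(\al)=\bigcup_j\Delta^E_j(\al)$. Fix $\ga\in\Z^d$ and define
\[E^*=\{\be\in\Z^d\mid\Delta^E(\ga-\be)=\emptyset\}.\]
For a good relative ideal, this is a translate of its dual with respect to the canonical ideal (see \cite{Da}, \cite{KST}).

\begin{teo}\label{duality}
Let $E\subsetneq T$ be good sets, and let $A=T\setminus E$ have $N$ levels. Then $A^*=E^*\setminus T^*$ has $N$ levels, and they are given by
\[A^*_{N+1-i}=\Bigl(\bigcup_{\al\in A_i}\Delta^{E^*}(\ga-\al)\Bigr)\setminus\Bigl(\bigcup_{\al\in A_1\cup\dots\cup A_{i-1}}\Delta^{E^*}(\ga-\al)\Bigr).\]
\end{teo}

\begin{proof}
Put $\sigma(\be)=\ga+\uno-\be$. This reflection turns the step $\be\to\be+\eps^j$ into the step $\sigma(\be+\eps^j)\to\sigma(\be)$. The functions
\[\psi_j(\be)=1-\chi^E_j\bigl(\sigma(\be+\eps^j)\bigr)\]
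inherit the hypotheses of Lemma \ref{recognition} from the $\chi_j^E$, and $\psi_j(\be)=1$ if and only if $\Delta^E_j(\ga-\be)=\emptyset$. So $E^*$ is good and has weights $\psi_j$ (compare \cite{KST}, \cite{To}). The same applies to $T^*\subseteq E^*$. Consequently, a step is marked for $T^*\subseteq E^*$ if and only if its reflection is marked for $E\subseteq T$.

Let $g^*$ be the function $g$ of the pair $T^*\subseteq E^*$. By \eqref{eqgood}, $g^*(\be)+g(\sigma(\be))$ is constant on $\Z^d$. For small $\be$ it is the number of levels of $A^*$, and for large $\be$ it is $N$. This proves the first assertion.

Let $\be\in A^*$. Then $\Delta^T(\ga-\be)$ is non-empty and contained in $A$. Take any $j$ with $\Delta_j^T(\ga-\be)\neq\emptyset$ and put $\he=\sigma(\be+\eps^j)$. The least element of $\Delta_j^T(\ga-\be)$ is $[\he]_T$, and the step $\he\to\sigma(\be)$ is marked. Therefore
\[g([\he]_T)=g(\he)=g(\sigma(\be))+1=N+1-g^*(\be),\]
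which means that $[\he]_T\in A_{g^*(\be)}$. Since $g$ is non-increasing, $g^*(\be)$ is the least $i$ such that $A_i$ meets $\Delta^T(\ga-\be)$.

Finally, for $\al\in A$ and $\be\in E^*$, the conditions $\al\in\Delta^T(\ga-\be)$ and $\be\in\Delta^{E^*}(\ga-\al)$ are equivalent, and they imply $\be\in A^*$. So the right side of the formula is $\{\be\in A^*\mid g^*(\be)=i\}=A^*_{N+1-i}$.
\end{proof}

If $T=S$ is symmetric, $E=\om+S$ and $\ga=\bc_E-\uno$, then $E^*=S$ and $S^*=E$. In this case $A^*=A$, and we recover the duality of the Ap\'ery set proved in \cite{DGM} for $d=2$ and in \cite[Section 3]{GMM2} for all $d$.

For an Ap\'ery set, the sequence $s_1,\dots,s_d$ of Theorem \ref{main} is concave. For general good ideals only the obvious restrictions remain.

\begin{prop}
Let $d\geq2$ and let $a_1,\dots,a_d$ be integers. There are a local good semigroup $S\subseteq\N^d$ and a good ideal $E\subsetneq S$ with $s_k=a_k$ for all $k$ if and only if $0\leq a_1\leq\dots\leq a_{d-1}<a_d$.
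\end{prop}

\begin{proof}
We take $\bmu=\zero$. By \eqref{eqs}, the sequence $s_k$ is nonnegative and non-decreasing. If $S$ is local and $E$ is a proper ideal, then $E\subseteq\uno+\N^d$. So $\bc\geq\uno$ and every step starting from $\zero$ is marked, which gives $s_{d-1}<N=s_d$.

For the converse we add up rank functions of uniform matroids. Let $r:\Z\to\{0,\dots,d\}$ vanish for $t<0$ and equal $d$ for large $t$. Put
\[h_r(\al)=\sum_{t\in\Z}\min\bigl(r(t),\#\{j\mid\alpha_j>t\}\bigr).\]
The difference $\psi_i(\al)=h_r(\al+\eps^i)-h_r(\al)$ is $1$ if $\#\{j\mid\alpha_j>\alpha_i\}<r(\alpha_i)$, and $0$ otherwise. These functions satisfy the hypotheses of Lemma \ref{recognition}. They define a good set $G_r\subseteq\N^d$ with $\dist_{G_r}(\zero,\al)=h_r(\al)$ for $\al\in\N^d$.

Put $n=a_d$ and $a_0=0$. Choose $k_1,\dots,k_{n-1}\in I$ such that $\#\{l\mid k_l\leq k\}=a_k$ for $0\leq k<d$. Define $r$ and $r'$ by
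\[r(0)=1,\qquad r(n+l)=d+1-k_l,\qquad r'(n+l)=d-k_l\qquad(1\leq l<n),\]
with $r(t)=r'(t)=d$ for $t\geq2n$ and all other values zero. Let $S=G_r$, $E=G_{r'}$ and $\bc=2n\uno$. Then $\bc+\N^d\subseteq E\subseteq S$ and $\zero\in S\setminus E$. Since $r(0)=1$, the only element of $S$ with a zero component is $\zero$. Every other element of $S$ is therefore at least $n\uno$. It follows that $S$ is a local good semigroup and $E$ is a proper good ideal.

For $|U|=k$ with $0\leq k<d$, and $\al=(\zero_U,\bc_{\wh U})$, equation \eqref{eqlevel} gives
\[N-g(\al)=h_r(\al)-h_{r'}(\al)=1+\#\{l\mid k_l>k\}=n-a_k.\]
The case $k=0$ shows that $N=n=a_d$. The other cases show, by \eqref{eqs}, that $s_U=a_k$.
\end{proof}

\end{document}
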